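\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{url}
\usepackage{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{fact}[subsection]{Fact}
\newtheorem{question}[subsection]{Question}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}

\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\zfc}{\mathsf{ZFC}}
\newcommand{\sch}{\mathsf{SCH}}
\newcommand{\gch}{\mathsf{GCH}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\ray}{\mathrm{ray}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\norm}[1]{\lVert #1 \rVert}

\title{Monochromatic rays, shift graphs, and the strong Taylor conjecture}
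\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A well-ordered graph has chromatic number greater than $2^\theta$ exactly when every coloring of its edges with $\theta$ colors produces arbitrarily long finite monochromatic increasing paths. We study the graphs in which every such coloring produces an \emph{infinite} monochromatic increasing path. Assuming the Singular Cardinals Hypothesis, we show that the shift graphs form a basis for them: a graph of any size either has an edge coloring with few colors and no such path, or contains a large shift graph. Thus the conjecture of Erd\H{o}s, Hajnal, Shelah, and Taylor that uncountably chromatic graphs contain shift graphs, which is false as stated, becomes true when finite paths are replaced by infinite ones and the number of colors is large enough. It follows that the chromatic numbers of the finite subgraphs of these graphs grow at least as fast as an iterated logarithm, and that any two of them share small subgraphs of large chromatic number and large odd girth.
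\end{abstract}

\maketitle

\section{Introduction}

The \emph{shift graph} $\Sh_n(\mu)$ of Erd\H{o}s and Hajnal \cite{EH68} has the $n$-element subsets of $\mu$ as its vertices, and joins $\{\alpha_0, \ldots, \alpha_{n-1}\}$ to $\{\alpha_1, \ldots, \alpha_n\}$ whenever $\alpha_0 < \cdots < \alpha_n$. Its chromatic number grows without bound with $\mu$, while its finite subgraphs do not depend on the infinite cardinal $\mu$. Taylor \cite{Ta71} asked how large the chromatic number of a graph must be to guarantee that graphs with the same finite subgraphs can have arbitrarily large chromatic number. Erd\H{o}s, Hajnal, and Shelah \cite{EHS74}, and also Taylor, proposed that shift graphs provide the answer: every uncountably chromatic graph should contain all finite subgraphs of $\Sh_n(\omega)$ for some $n$. This is known as the \emph{strong Taylor conjecture}.

The conjecture was refuted by Hajnal and Komj\'ath \cite{HK84}, and later work showed that it fails badly. Answering a question of Erd\H{o}s, Hajnal, and Szemer\'edi \cite{EHSz82}, Komj\'ath and Shelah \cite{KS05} showed consistently, and Lambie-Hanson \cite{LH20} showed in $\zfc$, that the chromatic numbers of the finite subgraphs of an uncountably chromatic graph can grow arbitrarily slowly. Lambie-Hanson and Uhrik \cite{LHU} obtained Hajnal--M\'at\'e graphs of this kind from a Cohen real and disjoint type guessing. The positive structure theorems known to us restrict the graph in one of two ways. Komj\'ath and Shelah \cite{KS96} restrict its size: if $\lambda^{\aleph_0} = \lambda$, then a graph of size and chromatic number $\lambda^+$ contains all members of one of countably many explicit classes of finite graphs. Halevi, Kaplan, and Shelah \cite{HKS1, HKS2} restrict its theory: the conclusion of the strong Taylor conjecture holds for stable graphs of chromatic number greater than $\beth_2$.

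In this paper we identify the partition property that is responsible for shift graphs, with no restriction on size or theory. Our starting point is a feature of the graphs without special cycles built in \cite[Section 3]{LHU}. There, each vertex carries an ordinal that strictly decreases when one moves up along an edge, so these graphs have no infinite increasing paths. We show that, up to a bounded number of pieces, every graph that avoids shift graphs carries such ordinals.

Given a graph $G$ with a well-ordering of its vertices, consider the least number of colors in an edge coloring with no monochromatic infinite increasing path. When it is infinite, this number does not depend on the well-ordering, and it equals the \emph{ray number} $\ray(G)$ defined in Section \ref{ray_sec}. For comparison, $\chi(G) > 2^\theta$ holds exactly when every edge coloring with $\theta$ colors yields arbitrarily long \emph{finite} monochromatic increasing paths. Our main results, which hold for directed graphs as well, are the following. Here $\sch$ denotes the Singular Cardinals Hypothesis.

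\begin{theoremA}
Assume $\sch$. If $\ray(G) > \beth_{\omega+1}$, then $G$ contains $\Sh_n(\omega)$ for some $n$.
\end{theoremA}

\begin{theoremB}
Assume $\sch$, and let $\kappa$ be a strong limit cardinal of uncountable cofinality. For every graph $G$, exactly one of the following holds.
\begin{enumerate}
\item $\ray(G) < \kappa$.
\item There is an $n$ such that $G$ contains $\Sh_n(\mu)$ for every $\mu < \kappa$.
\end{enumerate}
\end{theoremB}

So the strong Taylor conjecture holds for graphs of large ray number, in a form that yields infinite shift graphs and not just their finite subgraphs. Several statements that are false, consistently false, or open for the chromatic number then follow for the ray number; see Section \ref{growth_sec}. We also show that $\sch$ can be dropped from Theorem A if the threshold is raised past an $\omega$-Erd\H{o}s cardinal.

We do not settle the corresponding problems about the chromatic number itself. These are Taylor's problem and the question of Lambie-Hanson \cite[Question 6.2]{LH20} whether arbitrarily slow growth is possible at arbitrarily large chromatic numbers. (The argument of \cite[Theorem 3]{KS05} gives a negative answer to the latter after adding a Cohen real.) Under $\sch$, our results reduce both problems, for sufficiently large chromatic numbers, to graphs with no infinite increasing path.

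The proof starts from an edge along which no ordinal-valued function in a given elementary submodel decreases. We imitate this edge by a long sequence of Skolem functions, as in the usual proof of the Erd\H{o}s--Rado theorem. Compositions of these functions eventually become constant in a suitable sense, which yields a shift graph on a barrier, an object familiar from the theory of better-quasi-orders \cite{NW65, Sh82}. Shift graphs on barriers can have very slowly growing finite chromatic numbers, and the main work is to show that compositions of one fixed length suffice. The first step towards this, Lemma \ref{step_lemma}, is a uniform version of the finite interlacing argument in \cite{KS96}.

The paper is organized as follows. Section \ref{ray_sec} contains the basic facts about rays and shift graphs. In Section \ref{sim_sec}, which takes place in $\zfc$, we construct the Skolem functions and study their compositions. Theorems A and B are proved in Section \ref{main_sec} and applied in Section \ref{growth_sec}. Section \ref{q_sec} lists some questions.

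\subsection*{Notation}
We identify a finite set $a$ of ordinals with its increasing enumeration, so $a(i)$ is its $i$-th element and $a[S] = \{a(i) \mid i \in S\}$. If $a \neq \emptyset$, then $a^-$ is $a$ without its largest element and $a^+$ is $a$ without its least element. We write $a < b$ if all elements of $a$ are below all elements of $b$. The characteristic function of a set $A$ is $1_A$. We let $\beth_0(\mu) = \mu$, $\beth_{n+1}(\mu) = 2^{\beth_n(\mu)}$, and $\beth_\omega(\mu) = \sup_n \beth_n(\mu)$. For finite $k$ we write $\exp_n(k)$ in place of $\beth_n(k)$.

A \emph{digraph} is a pair $D = (V,E)$, where $E \subseteq V^2$ is an irreflexive relation whose elements are called \emph{arcs}. A graph is regarded as a digraph with $E$ symmetric. A \emph{homomorphism} is a map on vertices that takes arcs to arcs, and $D$ \emph{contains} $D'$ if there is an injective homomorphism from $D'$ to $D$. The chromatic number $\chi(D)$ and the cycles of a digraph are those of the underlying graph.

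We use $\sch$ only through the following consequence \cite[Theorem 5.22]{Je03}: if $\nu$ is infinite and $\lambda > 2^\nu$, then $\lambda^\nu \leq \lambda^+$.

\section{Rays and shift graphs} \label{ray_sec}

\begin{definition}
Let $D = (V,E)$ be a digraph. A \emph{ray} in a set $E' \subseteq E$ is a sequence $\langle x_i \mid i < \omega \rangle$ such that $(x_i, x_{i+1}) \in E'$ for all $i$. The \emph{ray number} of $D$, denoted $\ray(D)$, is the least cardinal $\theta$ such that $E$ is the union of $\theta$ sets, none of which has a ray.
\end{definition}

A set $E'$ has no ray if and only if there is a function $h : V \to \Ord$ such that $h(x) > h(y)$ for all $(x,y) \in E'$. The following standard observations relate the ray number to the description given in the introduction.

\begin{lemma} \label{path_lemma}
Let $G$ be a graph, $\prec$ a well-ordering of its vertices, and $\theta$ an infinite cardinal.
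\begin{enumerate}
\item $\ray(G) \leq \theta$ if and only if some coloring of the edges with $\theta$ colors has no monochromatic infinite increasing path.
\item If $\chi(G) \leq 2^\theta$, then some coloring of the edges with $\theta$ colors has no monochromatic increasing path with two edges.
\item If $\chi(G) > 2^\theta$, then every coloring of the edges with $\theta$ colors has arbitrarily long finite increasing paths in a single color.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), note that the set of all arcs $(y,x)$ with $x \prec y$ has no ray. For (2), take a proper coloring $c$ with values in ${}^\theta 2$. Give an edge $x \prec y$ the color $(\xi, c(x)(\xi))$, where $\xi$ is the first place at which $c(x)$ and $c(y)$ differ. For (3), suppose that the increasing paths of each color have bounded length. Assign to a vertex $x$ the function taking each color $\xi$ to the greatest length of an increasing path of color $\xi$ that ends at $x$. This is a proper coloring with at most $2^\theta$ colors.
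\end{proof}

\begin{example} \label{nested_ex}
Let $\lambda$ be an infinite regular cardinal, and join $a, b \in [\lambda]^2$ if $b(0) < a(0) < a(1) < b(1)$. Along each arc, either the smaller or the larger ordinal decreases, so the ray number is at most $2$. On the other hand, the chromatic number is $\lambda$. Indeed, given fewer than $\lambda$ colors, for each $\alpha$ some color is taken by $\{\alpha, \beta\}$ for unboundedly many $\beta$, and two values of $\alpha$ with the same such color yield a monochromatic edge.
\end{example}

\begin{definition}
Let $1 \leq n < \omega$ and let $A$ be a set of ordinals. The \emph{shift graph} $\Sh_n(A)$ is the digraph with vertex set $[A]^n$ and arcs $(z^-, z^+)$ for $z \in [A]^{n+1}$.
\end{definition}

A graph contains this digraph if and only if it contains its underlying graph. By Ramsey's theorem, $\Sh_n(\omega)$ has infinite ray number, so the graph of Example \ref{nested_ex} contains no $\Sh_n(\omega)$. Hence the ray number cannot be replaced by the chromatic number in Theorem A, whatever the threshold.

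We need two partition theorems. The first is from \cite{ER56}. The second is a weak form of the theorem of Baumgartner \cite{Ba75}, and its last sentence is from \cite{ER50}.

\begin{fact} \label{er_fact}
If $\mu$ is infinite and $m < \omega$, then $\beth_m(\mu)^+ \to (\mu^+)^{m+1}_\mu$.
\end{fact}

Say that a function $\varphi$ is \emph{canonical} on $[B]^n$ if there is an $S \subseteq n$ such that, for all $a, b \in [B]^n$, we have $\varphi(a) = \varphi(b)$ if and only if $a[S] = b[S]$.

\begin{fact} \label{canon_fact}
Let $\mu$ be an infinite cardinal and $1 \leq n < \omega$. Every function on $[\beth_\omega(\mu)]^n$ is canonical on $[B]^n$ for some $B$ of order type $\mu$. If $\mu = \omega$, then this holds already for every function on $[\omega]^n$.
\end{fact}

For $k \geq 1$ and an infinite cardinal $\mu$, order $[\mu]^k$ by letting $a$ precede $b$ if the largest element of $a \mathbin{\triangle} b$ is in $b$. This \emph{colexicographic} order is a well-ordering of type $\mu$. If $b$ is a finite set of ordinals and $i + k \leq |b|$, let
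\[
W^k_i(b) = \{b(i), \ldots, b(i+k-1)\}.
\]
These sets increase colexicographically with $i$.

\begin{lemma} \label{shift_lemma}
Let $1 \leq n < \omega$ and let $\mu$ be an infinite cardinal.
\begin{enumerate}
\item $\ray(\Sh_n(\beth_n(\mu)^+)) > \mu$.
\item If $n \leq m < \omega$, then $\Sh_n(\mu)$ contains $\Sh_m(\mu)$.
\item For every finite or infinite cardinal $\lambda$, we have $\lambda \leq \beth_{n-1}(\chi(\Sh_n(\lambda)))$.
\item $\Sh_n(\mu)$ has no odd cycles of length less than $2n+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) follows from Fact \ref{er_fact}. For (2), let $k = m-n+1$, identify $[\mu]^k$ with $\mu$ through the colexicographic order, and send $b \in [\mu]^m$ to $\{W^k_i(b) \mid i < n\}$.

Items (3) and (4) go back to \cite{EH68}; we recall the proof of (3). Given a proper coloring of $\Sh_{n+1}(\lambda)$, assign to $a \in [\lambda]^n$ the set of colors of those $z$ with $z^+ = a$. This is a proper coloring of $\Sh_n(\lambda)$. Since $\chi(\Sh_1(\lambda)) = \lambda$, the claim follows by induction on $n$.
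\end{proof}

The next lemma turns homomorphisms into embeddings. For finite subgraphs, this use of canonical partitions is due to Halevi, Kaplan, and Shelah \cite[Proposition 3.2]{HKS1}.

\begin{lemma} \label{embed_lemma}
Suppose that $\mu$ is an infinite cardinal, $B$ has order type $\mu$, and $\varphi : \Sh_n(B) \to D$ is a homomorphism that is canonical on $[B]^n$. Then $D$ contains $\Sh_m(\mu)$ for some $m \geq 1$.
\end{lemma}

\begin{proof}
Let $S \subseteq n$ witness that $\varphi$ is canonical. Since $D$ has no loops, $S \neq \emptyset$. Let $p = \min S$, $\ell = \max S - p + 1$, and $m = \ell + n - 1$. Let $t$ be the order isomorphism from $[\mu]^n$, ordered colexicographically, onto $B$ with its first $n$ elements removed.

Given $b \in [\mu]^m$, choose $a \in [B]^n$ such that $a(p+i) = t(W^n_i(b))$ for all $i < \ell$, and put $\psi(b) = \varphi(a)$. Such an $a$ exists, and $\psi(b)$ does not depend on its choice. The value $\psi(b)$ determines $a(\min S)$ and $a(\max S)$, and hence the sets $W^n_0(b)$ and $W^n_{\ell-1}(b)$. Their union is $b$, because $\ell \leq n$. Thus $\psi$ is injective.

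Given $z \in [\mu]^{m+1}$, choose $y \in [B]^{n+1}$ such that $y(p+i) = t(W^n_i(z))$ for all $i \leq \ell$. Then $\psi(z^-) = \varphi(y^-)$ and $\psi(z^+) = \varphi(y^+)$, so $\psi$ is a homomorphism.
\end{proof}

\section{Simulating a monotone arc} \label{sim_sec}

Throughout this section, fix an infinite cardinal $\nu$, let $\theta = 2^\nu$, and fix a digraph $D = (V,E)$ with $\ray(D) > \theta$. Then $|V| > \theta$, and we may assume that $V$ is a cardinal.

Let $\Theta = (2^{|V|})^+$, let $\vartriangleleft$ be a well-ordering of $H(\Theta)$, and choose
\[
R \prec (H(\Theta), \in, \vartriangleleft)
\]
such that $D \in R$, $\theta \subseteq R$, $|R| = \theta$, and ${}^\nu R \subseteq R$. Let $\RR$ be the set of all functions in $R$ with domain $V$. Every subset of $R$ of size at most $\nu$ is an element of $R$, and $H(\Theta)$ is closed under Cartesian products of at most $\nu$ of its elements. We will use without comment that a function on $V$ defined over $(H(\Theta), \in, \vartriangleleft)$ from at most $\nu$ elements of $R$ belongs to $\RR$.

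\begin{lemma} \label{arc_lemma}
There is an arc $(u,v) \in E$ such that $h(u) \leq h(v)$ for every ordinal-valued $h \in \RR$.
\end{lemma}

\begin{proof}
Otherwise, $E$ is covered by the sets $\{(x,y) \in E \mid h(x) > h(y)\}$. There are at most $\theta$ of these, and none has a ray.
\end{proof}

Fix such an arc $(u,v)$, and call $g \in \RR$ \emph{fixed} if $g(u) = g(v)$. We record three simple observations.
\begin{itemize}
\item If $A \in R$ is a subset of $V$, then $1_A$ is fixed. To see this, apply Lemma \ref{arc_lemma} to $1_A$ and $1_{V \setminus A}$.
\item Consequently, if $g, g' \in \RR$ and $g(v) = g'(v)$, then $g(u) = g'(u)$. In particular, $g$ is then fixed if and only if $g'$ is.
\item If the value of $g \in \RR$ at each $x$ is defined uniformly from the values at $x$ of some fixed functions, using parameters from $R$, then $g$ is fixed.
\end{itemize}
We measure how far a function is from being fixed as follows.

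\begin{definition}
For $g \in \RR$, let $\norm{g}$ be the least possible cardinality of $C(v)$, where $C \in \RR$ is fixed and $g(v) \in C(v)$.
\end{definition}

The constant function whose value is the range of $g$ shows that $\norm{g}$ is defined and is at most $|V|$. For each $g \in \RR$, choose a fixed $C_g \in \RR$ witnessing the value of $\norm{g}$, and let
\[
A_g = \{x \in V \mid g(x) \in C_g(x)\}.
\]
For a set $X \in H(\Theta)$, let $e_X$ be the $\vartriangleleft$-least bijection from $|X|$ to $X$. Define $h_g \in \RR$ by letting $h_g(x) = e_{C_g(x)}^{-1}(g(x))$ if $x \in A_g$, and $h_g(x) = 0$ otherwise. Thus $v \in A_g$ and $h_g(v) < \norm{g}$.

If $\HH \subseteq \RR$ has size at most $\nu$, let $\langle \HH \rangle \in \RR$ be the function whose value at $x$ is the tuple $\langle g(x) \mid g \in \HH \rangle$.

\begin{lemma} \label{norm_lemma}
Let $g \in \RR$, and let $\HH \subseteq \RR$ have size at most $\nu$.
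\begin{enumerate}
\item If $g$ is fixed, then $\norm{g} = 1$. If $\norm{g} \leq \theta$, then $g$ is fixed.
\item If all elements of $\HH$ have norm at most $\lambda$, then $\norm{\langle \HH \rangle} \leq \lambda^\nu$.
\item If $g \in \HH$ and $s : V \to V$ is in $R$, then $\norm{g \circ s} \leq \norm{\langle \HH \rangle \circ s}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $g$ is fixed, use $C(x) = \{g(x)\}$. If $\norm{g} \leq \theta$, then $\xi = h_g(v)$ is in $R$. So the set $\{x \in A_g \mid h_g(x) = \xi\}$ is in $R$. It contains $v$, and hence also $u$. Since $C_g(u) = C_g(v)$, it follows that $g(u) = g(v)$.

(2) Use $C(x) = \prod_{g \in \HH} C_g(x)$.

(3) Take a witness $C$ for $\langle \HH \rangle \circ s$, and replace $C(x)$ by the set of $g$-th coordinates of the $\HH$-indexed tuples in $C(x)$.
\end{proof}

The next lemma says that the ordinals attached to $u$ and to $v$ cannot alternate for long without passing the value of a fixed function. It is important that the bound $r$ is uniform.

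\begin{lemma} \label{step_lemma}
There is an $r < \omega$ with the following property. Whenever $h_0, \ldots, h_r \in \RR$ are ordinal-valued and $h_{a+1}(v) \leq h_a(u)$ for all $a < r$, there is a fixed ordinal-valued $c \in \RR$ such that $h_r(v) \leq c(v) \leq h_0(v)$.
\end{lemma}

\begin{proof}
Suppose not, and for each $i < \omega$ let $h_{i,0}, \ldots, h_{i,i}$ be a counterexample for $r = i$. Reverse these sequences by putting $k_{i,a} = h_{i, \max(i-a,0)}$ for all $a < \omega$. By Lemma \ref{arc_lemma} and the choice of the counterexamples,
\begin{equation} \label{alternate_eq}
k_{i,a}(u) \leq k_{i,a}(v) \leq k_{i,a+1}(u) \qquad \text{whenever } a < i.
\end{equation}
Let $\Omega \in R$ be an ordinal above all values of these functions, let $U \in R$ be a nonprincipal ultrafilter on $\omega$, and let $\leq_U$ be the induced linear preorder on ${}^\omega \Omega$. For $x \in V$ and $a < \omega$, put
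\[
b_a(x) = \langle k_{i,a}(x) \mid i < \omega \rangle
\quad \text{and} \quad
I(x) = \{f \in {}^\omega \Omega \mid f \leq_U b_a(x) \text{ for some } a < \omega\}.
\]
Then $I \in \RR$. By \eqref{alternate_eq}, $b_a(u) \leq_U b_a(v) \leq_U b_{a+1}(u)$ for all $a$, so $I$ is fixed.

Each $I(x)$ has a countable cofinal subset. Let $\langle c_m(x) \mid m < \omega \rangle$ be the $\vartriangleleft$-least $\omega$-sequence of elements of $I(x)$ that is cofinal in $I(x)$. This sequence depends only on the set $I(x)$, so each $c_m$ is a fixed element of $\RR$. Choose $m$ and then $a$ such that
\[
b_0(v) \leq_U c_m(v) \leq_U b_a(v).
\]
There is an $i \geq a$ at which both inequalities hold, and then
\[
h_{i,i}(v) = k_{i,0}(v) \leq c_m(v)(i) \leq k_{i,a}(v) \leq k_{i,i}(v) = h_{i,0}(v).
\]
The function $x \mapsto c_m(x)(i)$ is fixed, contradicting the choice of $h_{i,0}, \ldots, h_{i,i}$.
\end{proof}

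Fix such an $r$. Since $u \neq v$, the identity function $\id$ on $V$ is not fixed, so $r \geq 1$. We next find functions in $R$ whose values at $v$ imitate $u$.

\begin{lemma} \label{sim_lemma}
Suppose that $\GG \subseteq \RR$ has size at most $\nu$. Then there is an $s : V \to V$ in $R$ such that
\begin{enumerate}
\item $(s(v), v) \in E$;
\item $g(s(v)) = g(v)$ for every fixed $g \in \GG$;
\item $h(s(v)) \leq h(u)$ for every ordinal-valued $h \in \GG$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each ordinal-valued $h \in \GG$, choose an ordinal-valued $h^* \in \RR$ for which $h^*(v)$ is as small as possible subject to $h(u) \leq h^*(v)$. This is possible because $h$ itself satisfies the constraint. Let $Q$ be the set of all $(x,y) \in E$ such that
\begin{itemize}
\item $g(x) = g(y)$ for every fixed $g \in \GG$;
\item $h(x) \leq h^*(y)$ for every ordinal-valued $h \in \GG$;
\item $h(x) < h^*(y)$ for every ordinal-valued $h \in \GG$ with $h(u) < h^*(v)$.
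\end{itemize}
The subsets of $\GG$ mentioned here, and the map $h \mapsto h^*$, are subsets of $R$ of size at most $\nu$. Hence $Q \in R$. Clearly $(u,v) \in Q$. Let $s(y)$ be the least $x$ with $(x,y) \in Q$ if there is one, and let $s(y) = y$ otherwise. Then $s \in R$ and $(s(v), v) \in Q$, which gives (1) and (2).

If $h(u) = h^*(v)$, then (3) is immediate. Otherwise $h(s(v)) < h^*(v)$. Since $h \circ s \in \RR$, the minimality of $h^*(v)$ gives $h(s(v)) < h(u)$.
\end{proof}

By recursion on $j < \nu$, we now define sets $\HH_j \subseteq \GG_j \subseteq \RR$ of size at most $\nu$, functions $s_j$, and sets $B_j \subseteq V$. At stage $j$, first let
\[
\HH_j = \{\id\} \cup \bigcup_{i<j} \bigl( \GG_i \cup \{g \circ s_i \mid g \in \GG_i\} \cup \{1_{B_i}\} \bigr).
\]
For every cardinal $\lambda \geq 1$, let
\[
t_{j,\lambda} = \bigl\langle \{g \in \HH_j \mid \norm{g} \leq \lambda\} \bigr\rangle.
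\]
There are at most $\nu$ different functions $t_{j,\lambda}$, since each of the sets involved is either all of $\HH_j$ or is determined by the least norm of an element of $\HH_j$ that it omits. Let $\GG_j$ be the smallest set that includes $\HH_j$, contains every $t_{j,\lambda}$, and contains $C_g$, $h_g$, and $1_{A_g}$ whenever it contains $g$. Finally, let $s_j$ be given by Lemma \ref{sim_lemma} for $\GG_j$, and let
\[
B_j = \{x \in V \mid (s_j(x), x) \in E\}.
\]
Note that $v \in B_j$.

For $w = \{j_0 < \cdots < j_{m-1}\} \subseteq \nu$, write
\[
s_w = s_{j_0} \circ s_{j_1} \circ \cdots \circ s_{j_{m-1}},
\]
with $s_\emptyset = \id$. If $g \in \GG_{j_0}$ and $j_{m-1} < k < \nu$, then $g \circ s_w \in \HH_k \subseteq \GG_k$, by induction on $m \geq 1$.

\begin{lemma} \label{drop_lemma}
Suppose that $j < \nu$, $g \in \GG_j$, and $w$ is a finite subset of $\nu \setminus j$.
\begin{enumerate}
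\item If $g$ is fixed, then $g(s_w(v)) = g(v)$.
\item $\norm{g \circ s_w} \leq \norm{g}$.
\item If $|w| = r$ and $\norm{g} > 1$, then $\norm{g \circ s_w} < \norm{g}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $w = \{j_0 < \cdots < j_{m-1}\}$ and $y = s_w(v)$.

(1) We argue by induction on $m$, the case $m = 0$ being trivial. By Lemma \ref{sim_lemma}(2), $g \circ s_{j_0}$ agrees with $g$ at $v$, so it is fixed. It belongs to $\GG_k$ for all $k > j_0$, so the induction hypothesis applies to it and to $w^+$.

(2) The functions $C_g$ and $1_{A_g}$ are fixed and belong to $\GG_j$. By (1), we have $C_g(y) = C_g(v)$ and $y \in A_g$. Hence $g(y) \in C_g(v)$, and $C_g$ witnesses that $\norm{g \circ s_w} \leq \norm{g}$.

(3) For $a \leq r$, let $h_a = h_g \circ s_{\{j_0, \ldots, j_{a-1}\}}$. If $a < r$, then $h_a \in \GG_{j_a}$, so Lemma \ref{sim_lemma}(3) gives
\[
h_{a+1}(v) = h_a(s_{j_a}(v)) \leq h_a(u).
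\]
By Lemma \ref{step_lemma}, there is a fixed ordinal-valued $c \in \RR$ such that
\[
h_g(y) \leq c(v) \leq h_g(v) < \norm{g}.
\]
Let $C'(x) = \{e_{C_g(x)}(\xi) \mid \xi \leq c(x) \text{ and } \xi < |C_g(x)|\}$. Then $C'$ is fixed. As in (2), $y \in A_g$ and $C_g(y) = C_g(v)$, so $g(y) = e_{C_g(v)}(h_g(y)) \in C'(v)$. By Lemma \ref{norm_lemma}(1), $\norm{g}$ is infinite, and therefore $|C'(v)| < \norm{g}$.
\end{proof}

It follows that along any infinite increasing sequence of indices, the compositions $s_w$ are eventually fixed. If this happens at a uniform length, then we obtain a shift graph.

\begin{lemma} \label{hom_lemma}
Suppose that $A \subseteq \nu$, $1 \leq n < \omega$, and $s_w$ is fixed for every $w \in [A]^n$. Then $\varphi(w) = s_w(v)$ defines a homomorphism from $\Sh_n(A)$ to $D$.
\end{lemma}

\begin{proof}
Let $z = \{j_0 < \cdots < j_n\} \subseteq A$. The function $s_{z^-}$ is fixed and belongs to $\GG_{j_n}$, so
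\[
\varphi(z^-) = s_{z^-}(v) = s_{z^-}(s_{j_n}(v)) = s_{j_0}(s_{z^+}(v)) = s_{j_0}(\varphi(z^+)).
\]
The function $1_{B_{j_0}}$ is fixed and belongs to $\GG_{j_1}$, and $v \in B_{j_0}$. By Lemma \ref{drop_lemma}(1), $\varphi(z^+) \in B_{j_0}$. This says precisely that $(\varphi(z^-), \varphi(z^+)) \in E$.
\end{proof}

\section{Shift graphs from monochromatic rays} \label{main_sec}

We now bound the length of the compositions. Lemma \ref{drop_lemma} lowers the norm of each function separately. This is not enough, because infinitely many norms converging to a singular cardinal could each decrease and still converge to it. We therefore apply the lemma to the tuples $t_{j,\lambda}$, and this is where cardinal arithmetic enters.

\begin{theorem} \label{main_thm}
Let $\mu$ be an infinite cardinal and let $\nu = \beth_\omega(\mu)$. Suppose that $D = (V,E)$ is a digraph with $\ray(D) > 2^\nu$, and that $\lambda^\nu \leq \lambda^+$ for every cardinal $\lambda$ with $2^\nu < \lambda \leq |V|$. Then, for some $n \geq 1$, there is a homomorphism from $\Sh_n(\mu^+)$ to $D$.
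\end{theorem}

\begin{proof}
We use the objects constructed in Section \ref{sim_sec}. Let $q = 2r$. For $w \in [\nu]^q$ and a cardinal $\lambda$ with $1 \leq \lambda \leq |V|$, put
\[
d_w(\lambda) = \norm{t_{\min w, \lambda} \circ s_w}.
\]
We claim that these functions have the following properties.
\begin{enumerate}
\item[(a)] If $g \in \HH_{\min w}$ and $\norm{g} \leq \lambda$, then $\norm{g \circ s_w} \leq d_w(\lambda)$.
\item[(b)] $d_w(1) = 1$, and $d_w(\lambda) < \lambda$ whenever $\lambda > 1$.
\end{enumerate}
Property (a) is an instance of Lemma \ref{norm_lemma}(3). For (b), write $t = t_{\min w, \lambda}$, and recall that $t \in \GG_{\min w}$. If $\lambda \leq \theta$, then all coordinates of $t$ are fixed by Lemma \ref{norm_lemma}(1). So $\norm{t} = 1$, and $d_w(\lambda) = 1$ by Lemma \ref{drop_lemma}(2).

If $\lambda > \theta$, then $\norm{t} \leq \lambda^\nu \leq \lambda^+$ by Lemma \ref{norm_lemma}(2). Split $w$ into sets $w' < w''$ of size $r$. Lemma \ref{drop_lemma}, applied to $t$ and $w'$, gives $\norm{t \circ s_{w'}} \leq \lambda$. Applied again to $t \circ s_{w'} \in \GG_{\min w''}$ and $w''$, it gives $\norm{t \circ s_w} < \lambda$. This proves (b).

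For each $w \in [\nu]^q$, iterate the single function $d_w$ by setting
\[
\lambda^0_w = |V| \qquad \text{and} \qquad \lambda^{a+1}_w = d_w(\lambda^a_w).
\]
By (b), there is a least $m(w) < \omega$ with $\lambda^{m(w)}_w = 1$, and $m(w) \geq 1$.

Now color $[\nu]^{2q}$ as follows. Write a given set as $w \cup w'$, where $w < w'$ both have size $q$, and give it the color
\[
\bigl( m(w), \ \{a \leq m(w) \mid \lambda^a_w \leq \lambda^a_{w'}\} \bigr).
\]
There are countably many colors and $\beth_{2q-1}(\mu)^+ < \nu$, so Fact \ref{er_fact} yields a homogeneous set $A \subseteq \nu$ of order type $\mu^+$. Since $A$ has no largest element, $m(w)$ takes the same value $m$ for all $w \in [A]^q$. Moreover,
\begin{equation} \label{monotone_eq}
\lambda^a_w \leq \lambda^a_{w'} \qquad \text{for all } a \leq m \text{ and all } w < w' \text{ in } [A]^q.
\end{equation}
Indeed, if this failed for some $a$, then by homogeneity it would fail for that $a$ and every such pair. Any sequence $w_0 < w_1 < \cdots$ in $[A]^q$ would then give an infinite decreasing sequence of cardinals.

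Let $n = mq$, and let $w \in [A]^n$ be arbitrary. Split $w$ into consecutive sets $w_0 < \cdots < w_{m-1}$ of size $q$. For $a \leq m$, put
\[
g_a = s_{w_0} \circ \cdots \circ s_{w_{a-1}},
\]
so that $g_0 = \id$, $g_m = s_w$, and $g_a \in \HH_{\min w_a}$ for all $a < m$. We have $\norm{g_0} \leq |V| = \lambda^0_{w_0}$. If $a < m$ and $\norm{g_a} \leq \lambda^a_{w_a}$, then (a) gives
\[
\norm{g_{a+1}} = \norm{g_a \circ s_{w_a}} \leq d_{w_a}(\lambda^a_{w_a}) = \lambda^{a+1}_{w_a}.
\]
If $a + 1 < m$, then the right side is at most $\lambda^{a+1}_{w_{a+1}}$ by \eqref{monotone_eq}, and the induction continues. At the last step we obtain
\[
\norm{s_w} \leq \lambda^m_{w_{m-1}} = 1.
\]
Thus $s_w$ is fixed for every $w \in [A]^n$, and Lemma \ref{hom_lemma} completes the proof.
\end{proof}

We can now prove the two theorems from the introduction, for an arbitrary digraph $D$ in place of $G$.

\begin{proof}[Proof of Theorem A]
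Apply Theorem \ref{main_thm} with $\mu = \omega$, so that $2^\nu = \beth_{\omega+1}$. Restricting the resulting homomorphism, we obtain one from $\Sh_n(\omega)$ to $D$. By Fact \ref{canon_fact}, it is canonical on $[B]^n$ for some infinite $B \subseteq \omega$. By Lemma \ref{embed_lemma}, $D$ contains $\Sh_m(\omega)$ for some $m$.
\end{proof}

\begin{proof}[Proof of Theorem B]
If (2) holds, then Lemma \ref{shift_lemma}(1) shows that $\ray(D) > \mu$ for every infinite $\mu < \kappa$, so (1) fails.

Conversely, suppose that $\ray(D) \geq \kappa$, and let $\mu < \kappa$ be infinite. Put $\mu' = \beth_\omega(\mu)$ and $\nu = \beth_\omega(\mu')$. Since $\kappa$ is a strong limit of uncountable cofinality, $2^\nu < \kappa$. Theorem \ref{main_thm}, applied to $\mu'$, gives a homomorphism from some $\Sh_n(\mu')$ to $D$. By Fact \ref{canon_fact} and Lemma \ref{embed_lemma}, $D$ contains $\Sh_{m_\mu}(\mu)$ for some $m_\mu < \omega$. As the cofinality of $\kappa$ is uncountable, $m_\mu$ takes the same value for unboundedly many cardinals $\mu < \kappa$. This value witnesses (2).
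\end{proof}

\begin{remark}
The arithmetic hypothesis of Theorem \ref{main_thm} follows from $\sch$, and hence from $\gch$ or from the nonexistence of $0^\#$. By Hausdorff's formula, it holds outright when $|V| < (2^\nu)^{+\omega}$. It can also be weakened: if there is a single $k < \omega$ such that $\lambda^\nu \leq \lambda^{+k}$ for all relevant $\lambda$, then the same proof works with $q = (k+1)r$.
\end{remark}

A large cardinal can take the place of $\sch$. The role of the partition relation below is the same as in Shelah's work on better-quasi-orders \cite{Sh82}.

\begin{theorem} \label{erdos_thm}
Suppose that $\nu \to (\omega)^{<\omega}_2$ and that $D$ is a digraph with $\ray(D) > 2^\nu$. Then $D$ contains $\Sh_n(\omega)$ for some $n$.
\end{theorem}

\begin{proof}
Carry out the construction of Section \ref{sim_sec}, and color each finite $w \subseteq \nu$ according to whether $s_w$ is fixed. Let $A$ be a homogeneous set of order type $\omega$, and let $w_k$ consist of its first $kr$ elements. By Lemma \ref{drop_lemma}(3), the cardinals $\norm{s_{w_k}}$ strictly decrease until they reach $1$. Hence $s_{w_k}$ is fixed for some $k \geq 1$, and by homogeneity $s_w$ is fixed for all $w \in [A]^{kr}$. Now apply Lemma \ref{hom_lemma}, Fact \ref{canon_fact}, and Lemma \ref{embed_lemma}.
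\end{proof}

\section{Growth rates and common subgraphs} \label{growth_sec}

For a graph $G$ of infinite chromatic number, let $f_G(k)$ be the least size of a subgraph of $G$ of chromatic number $k$. The first corollary characterizes the graphs that satisfy the conclusion of the strong Taylor conjecture. It also answers, under $\sch$, the analogues for the ray number of Taylor's problem and of \cite[Question 6.2]{LH20}.

\begin{corollary} \label{taylor_cor}
Assume $\sch$. The following are equivalent for a graph $G$.
\begin{enumerate}
\item For some $n$, $G$ contains all finite subgraphs of $\Sh_n(\omega)$.
\item There is a graph $H$ with $\ray(H) > \beth_{\omega+1}$ such that $G$ contains all finite subgraphs of $H$.
\item $G$ has elementary extensions of arbitrarily large ray number.
\end{enumerate}
If these conditions hold and $n$ is as in \textup{(1)}, then $G$ has elementary extensions of arbitrarily large chromatic number, and $f_G(k) \leq (\exp_{n-1}(k))^n$ for all $k \geq 1$.
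\end{corollary}

\begin{proof}
Clearly (3) implies (2), and (2) implies (1) by Theorem A. If (1) holds, then by compactness, for every $\mu$ some elementary extension of $G$ contains $\Sh_n(\mu)$. Items (1) and (3) of Lemma \ref{shift_lemma} now give extensions of arbitrarily large ray number and chromatic number. Finally, if $N = \exp_{n-1}(k)$, then $\Sh_n(N)$ has at most $N^n$ vertices and chromatic number at least $k$.
\end{proof}

The next corollary combines three properties about which Erd\H{o}s and Hajnal asked in the setting of the chromatic number: reflection to small subgraphs, subgraphs without short odd cycles, and common subgraphs (for the last, see \cite{EH85}).

\begin{corollary} \label{common_cor}
Assume $\sch$. Let $\kappa$ be a strong limit cardinal of uncountable cofinality, and let $G$ and $H$ be graphs of ray number at least $\kappa$. For every infinite $\mu < \kappa$ and every $s < \omega$, there is a graph $K$ such that
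\begin{enumerate}
\item $K$ is contained in both $G$ and $H$;
\item $|K| < \beth_\omega(\mu)$ and $\chi(K) > \mu$;
\item $K$ has no odd cycles of length at most $2s+1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $n_G$ and $n_H$ be given by Theorem B, and let $m = \max\{n_G, n_H, s+1\}$. By Lemma \ref{shift_lemma}, the underlying graph of $\Sh_m(\beth_{m-1}(\mu)^+)$ is as required.
\end{proof}

\begin{remark}
The chromatic number cannot replace the ray number in Corollary \ref{common_cor}. In $L$, where $\sch$ holds, Rinot constructed graphs of arbitrarily large chromatic number all of whose smaller subgraphs are countably chromatic \cite{Ri15}. He also constructed there pairs of graphs of arbitrarily large chromatic number whose tensor product, and hence each of whose common subgraphs, is countably chromatic \cite{Ri17}.
\end{remark}

Finally, read in the contrapositive, Theorem A describes all graphs that avoid shift graphs. The decreasing ordinals used in \cite[Section 3]{LHU} are always present.

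\begin{corollary} \label{decomp_cor}
Assume $\sch$. Let $G = (V,E)$ be a graph that does not contain $\Sh_n(\omega)$ for any $n$, and let $\prec$ be a well-ordering of $V$.
\begin{enumerate}
\item There is a family of at most $\beth_{\omega+1}$ functions $h : V \to \Ord$ such that, for every edge $x \prec y$, some $h$ in the family satisfies $h(x) > h(y)$.
\item If $\lambda \geq \beth_{\omega+1}$ and $\chi(G) > 2^\lambda$, then $G$ has a subgraph of chromatic number greater than $\lambda$ with no infinite increasing path.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem A, $E$ is the union of at most $\beth_{\omega+1}$ sets without rays. Their rank functions witness (1). For each of these functions $h$, let $G_h$ consist of the edges $x \prec y$ with $h(x) > h(y)$. No $G_h$ has an infinite increasing path. If every $G_h$ had chromatic number at most $\lambda$, then the product of the colorings would give $\chi(G) \leq \lambda^{\beth_{\omega+1}} \leq 2^\lambda$.
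\end{proof}

In particular, suppose that $f : \omega \to \omega$ eventually dominates every function $\exp_n$. A graph $G$ with $f_G(k) \geq f(k)$ for all large $k$ contains no $\Sh_n(\omega)$, and its infinitely chromatic subgraphs satisfy the same inequality. So, under $\sch$, if such graphs exist with arbitrarily large chromatic number, then they can be chosen to have no infinite increasing paths. The same applies to graphs whose finite subgraphs impose a bound on the chromatic number, which are the subject of Taylor's problem.

\section{Open questions} \label{q_sec}

Cardinal arithmetic was used at only one point, in property (b) in the proof of Theorem \ref{main_thm}. By Theorem \ref{erdos_thm}, a negative answer to the following question would require a model in which $\sch$ fails and there is no $\omega$-Erd\H{o}s cardinal.

\begin{question}
Is it a theorem of $\zfc$ that every digraph of sufficiently large ray number contains $\Sh_n(\omega)$ for some $n$?
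\end{question}

The threshold in Theorem A comes from applying the Erd\H{o}s--Rado theorem with an exponent that is not known in advance. We do not know whether it can be lowered.

\begin{question}
Must a graph of uncountable ray number contain all finite subgraphs of $\Sh_n(\omega)$ for some $n$?
\end{question}

Our last question is the case of \cite[Question 6.2]{LH20} that Corollary \ref{decomp_cor} leaves open. Under $\sch$, a positive answer would give a negative answer to that question.

\begin{question}
Is there a cardinal $\kappa$ such that, for every well-ordered graph $G$ with $\chi(G) \geq \kappa$ and no infinite increasing path, $f_G$ is eventually dominated by some $\exp_n$?
\end{question}

\end{document}
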